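\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\KK}{C_{\infty}}
\newcommand{\MM}{M_{\infty}}
\newcommand{\hC}{\widehat C}
\newcommand{\hM}{\widehat M}

\def\le{\leqslant}
\def\ge{\geqslant}

\title{Descriptive Complexity of Computable Sequences:\\ All the Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the six complexities $C$, $M$, $\KK$, $\MM$, $C^{0'}$, $C^{0''}$ of a computable 0-1-sequence, studied by Durand, Shen and Vereshchagin, constrain each other. In [N.~Vereshchagin, Descriptive Complexity of Computable Sequences Revisited, 2019] it was proved that $C^{0'}\le\MM+O(1)$ and that no computable function of $C^{0'}$ bounds $\MM$. We strengthen the first result to a formula for $C^{0'}$, and we replace the second one by the exact growth rate, which is the busy beaver function with oracle $0''$. We find the growth rate for every other pair as well. We also prove that $\KK\le C^{0'}+\MM+\log\MM+O(1)$ and that this bound is tight. Finally, we give a short list of inequalities that describes, with logarithmic precision, all possible joint values of the six complexities, when $M$ and $C$ are measured on the busy beaver scale.
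\end{abstract}

\section{Introduction}

There are several natural ways to measure the amount of information in an infinite computable 0-1-sequence $\alpha$. Fix an optimal programming language. Write $l(p)$ for the length of a program $p$, write $p(n)$ for its output on input $n$, and let $C(x|n)=\min\{l(p)\mid p(n)=x\}$ and $C(x)=C(x|0)$ be the plain Kolmogorov complexities (see~\cite{suv}). Let $\alpha_{1:n}$ be the string of the first $n$ bits of $\alpha$. Durand, Shen and Vereshchagin~\cite{dsv} considered the quantities
\begin{align*}
C(\alpha)&=\min\{l(p)\mid \forall n\ p(n)=\alpha_{1:n}\}, & M(\alpha)&=\sup_n C(\alpha_{1:n}|n),\\
\KK(\alpha)&=\min\{l(p)\mid \forall^\infty n\ p(n)=\alpha_{1:n}\}, & \MM(\alpha)&=\limsup_n C(\alpha_{1:n}|n),
\end{align*}
where $\forall^\infty n$ means ``for almost all $n$'', that is, with finitely many exceptions. By Meyer's theorem~\cite{lov}, each of them is finite exactly for computable $\alpha$. Giving the program in the definition of $C(\alpha)$ the oracle $0'$ or $0''$, we get two more quantities, $C^{0'}(\alpha)$ and $C^{0''}(\alpha)$. We often omit the argument $\alpha$.

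Obviously $\MM\le\KK\le C$, $\MM\le M\le C$ and $C^{0''}\le C^{0'}+O(1)$. In addition, the following is known.
\begin{itemize}
\item[(a)] $\KK\le2\MM+O(1)$, and for every $n$ some sequence has $M\le n+O(1)$ and $\KK\ge2n$ \cite[Theorems 5 and 6]{dsv}.
\item[(b)] No computable function of $\KK$ bounds $M$, and no computable function of $M$ bounds $C$ \cite[Theorems 2 and 3]{dsv}.
\item[(c)] $C^{0'}\le\MM+O(1)$ \cite[Theorem 1]{rev}.
\item[(d)] No computable function of $C^{0'}$ bounds $\MM$ on computable sequences \cite[Theorem 2]{rev}.
\end{itemize}

We start with (c). For finite strings there is an equality~\cite{ver,bmsv}:
\begin{equation}\label{e-fin}
C^{0'}(x)=\limsup_n C(x|n)+O(1).
\end{equation}
By (d), its literal analog for sequences is false. The right analog uses the quantity
$$
L(\alpha)=\sup_i\,\limsup_n\,\min\{C(y|n)\mid y\text{ extends }\alpha_{1:i}\}.
$$
Theorem~\ref{t-formula} states that $C^{0'}=L+O(1)$ for all sequences. This contains (c), because the choice $y=\alpha_{1:n}$ shows that $L\le\MM$.

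Each of the statements (a)--(d) compares two complexities. Our main goal is to find which values all six can take together. As $M$ and $C$ may be enormous compared to the others, they need a suitable scale. Let
$$
B_i(n)=\max\{t\mid C^{0^{(i)}}(t)\le n\}
$$
be the busy beaver function (see~\cite{and,suv}) relativized to the $i$th jump, and let
$$
\hM(\alpha)=\min\{C^{0'}(t)\mid t\ge M(\alpha)\},\qquad
\hC(\alpha)=\min\{C^{0'}(t)\mid t\ge C(\alpha)\}.
$$
Thus $\hC$ is the least $n$ with $C\le B_1(n)$, and similarly for $\hM$. We prove that, up to terms $O(\log\MM)$, every computable sequence satisfies
\begin{equation}\label{e-all}
\begin{gathered}
C^{0'}\le\MM\le\KK,\qquad \hC\le\MM,\\
C^{0''}\le\KK-\hC\le\min\{C^{0'},\ \MM-\hM\}
\end{gathered}
\end{equation}
(Theorem~\ref{t-ineq}; the four inequalities with $\hC$ are new). \emph{There are no other restrictions}: any six natural numbers that satisfy \eqref{e-all} are, with the same precision, the complexities of a computable sequence (Theorem~\ref{t-all}).

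Eliminating $\hC$, we get a relation between three of the original complexities:
$$
\KK\le C^{0'}+\MM+\log\MM+O(1).
$$
It is tight, including the logarithmic term (Theorem~\ref{t-three}). So $C^{0'}$, which is bounded from above by (c), is also essentially bounded from below by $\KK-\MM$. In particular, the factor 2 in (a) can occur only when (c) is almost an equality.

Finally, Theorem~\ref{t-table} gives the optimal form of (b) and (d). The following table shows how large the complexity in a column can be for a computable sequence whose complexity in the row is at most $n$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccccc}
 & $C^{0''}$ & $C^{0'}$ & $\MM$ & $\KK$ & $M$ & $C$\\ \hline
$C^{0''}$ & $n$ & $B_3(n)$ & $B_3(n)$ & $B_3(n)$ & $B_3(n)$ & $B_3(n)$\\
$C^{0'}$ & $n$ & $n$ & $B_2(n)$ & $B_2(n)$ & $B_2(n)$ & $B_2(n)$\\
$\MM$ & $n$ & $n$ & $n$ & $2n$ & $B_1(n)$ & $B_1(n)$\\
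$\KK$ & $n$ & $n$ & $n$ & $n$ & $B_1(n)$ & $B_1(n)$\\
$M$ & $n$ & $n$ & $n$ & $2n$ & $n$ & $B_1(n)$\\
$C$ & $n$ & $n$ & $n$ & $n$ & $n$ & $n$
\end{tabular}
\end{center}
All entries are exact up to replacing $n$ by $n\pm O(1)$. The entries $2n$ come from (a). For the pair in (d), the game of~\cite{rev} yields the lower bound $B_1(n-O(1))$, so the true rate is one jump higher. The bound $C\le B_1(\MM+O(1))$ is the optimal quantitative form of Meyer's theorem.

The proofs build on the tokens and the closed families of acceptable sets from~\cite{rev}, and on the covering argument of~\cite{bmsv}. The main new tools are a strictly convex potential (Lemma~\ref{l-convex}) and a property of effectively closed sets of small Hamming diameter (Lemma~\ref{l-diam}). A related measure of non-uniformity, the length of a list of programs needed to compute a branch of an enumerable tree of bounded width, was studied by Kaufmann and Kummer~\cite{kk}.

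\section{Theorems and proofs}

We write $\log x$ for $\log_2(x+2)$ and identify finite objects with their codes. We assume that other programming languages are translated into ours by adding a fixed prefix. This affects the six complexities, $\hM$ and $\hC$ only by $O(1)$. A \emph{program for $\alpha$} is a program $p$ without oracle such that $p(n)=\alpha_{1:n}$ for all $n$. By $0'_n$ we denote the part of $0'$ enumerated in $n$ steps.

\begin{theorem}\label{t-formula}
$C^{0'}(\alpha)=L(\alpha)+O(1)$ for every sequence $\alpha$.
\end{theorem}

\begin{proof}
Let $q$ compute $\alpha$ with oracle $0'$. Given $n$, run $q$ with oracle $0'_n$ for $n$ steps on each of the inputs $0,\dots,n$. Take the largest $j$ such that the outputs on $0,\dots,j$ have all appeared and each is a prefix of the next, and print the last of them. For every $i$ and almost all $n$ the printed string extends $\alpha_{1:i}$. Hence $L(\alpha)\le l(q)+O(1)$.

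Conversely, let $L(\alpha)=k$ and $U_n=\{y\mid C(y|n)\le k\}$. Call a set of strings \emph{narrow} if it contains no $2^{k+1}$ pairwise incomparable strings (in the prefix order). All the sets $U_n$ are narrow. Following~\cite{bmsv}, go through all pairs $(x,N)$ and add $x$ to all $U_n$ with $n\ge N$, provided that all these sets, with the earlier additions, stay narrow. The oracle $0'$ can check this condition. So the set $A$ of added strings is $0'$-enumerable given $k$. It is narrow, since each of its finite parts lies in one of the enlarged sets $U_n$. A prefix $x$ of $\alpha$ has an extension in $U_n$ for all $n$ starting from some $N$, and a set stays narrow when we add a prefix of its element. Therefore $A$ contains all prefixes of $\alpha$.

Now use tokens as in~\cite{rev}: while enumerating $A$, keep one token on each maximal string seen so far. A new maximal string takes the token of the old maximal string that it extends, or a fresh token if there is no such string. Fewer than $2^{k+1}$ tokens are used, and they move only to extensions. Every prefix of $\alpha$ eventually becomes a prefix of the position of some token, so one token serves all these prefixes. Its number, written with exactly $k+1$ bits, determines $k$ and allows us to compute $\alpha$ with oracle $0'$.
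\end{proof}

We turn to the new inequalities in \eqref{e-all}.

\begin{theorem}\label{t-ineq}
For all computable sequences,
\begin{enumerate}
\item[(i)] $\hC\le\MM+O(1)$,
\item[(ii)] $\KK\le C^{0'}+\hC+O(\log\MM)$,
\item[(iii)] $C^{0''}+\hC\le\KK+O(\log\MM)$,
\item[(iv)] $\KK+\hM\le\MM+\hC+O(\log\MM)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We need four lemmas. The first two are simple; the second one is the amalgamation method from inductive inference~\cite{fw}.

\begin{lemma}\label{l-index}
$\KK(\alpha)=\min\{C^{0'}(p)\mid p\text{ is a program for }\alpha\}+O(1)$.
\end{lemma}

\begin{lemma}\label{l-amal}
Given $t$, with oracle $0'$ one can find a number $\ell$ and programs $p_x$, $x\in\{0,1\}^\ell$, such that $p_{\alpha_{1:\ell}}$ is a program for $\alpha$ whenever $C(\alpha)\le t$.
\end{lemma}

The third lemma requires some definitions. Fix $k$ and let $w=2^{k+1}$. The sets $S_n=\{x\in\{0,1\}^n\mid C(x|n)\le k\}$ are uniformly enumerable and have fewer than $w$ elements. A \emph{path} is a sequence $\alpha$ with $\alpha_{1:n}\in S_n$ for almost all $n$, that is, with $\MM(\alpha)\le k$. A \emph{weighting} $\varphi$ assigns a rational weight in $[0,1]$ to every infinite sequence, with only finitely many non-zero weights. Let
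$$
f_n(\varphi)=2|S_n|-2\sum_{\beta:\ \beta_{1:n}\in S_n}\varphi(\beta)+\sum_\beta\varphi(\beta)^2 .
$$
Call $\varphi$ \emph{$u$-acceptable} if $f_n(\varphi)\le u$ for almost all $n$.

A \emph{frame} $F$ consists of a height $N$, a set $X\subset\{0,1\}^N$ and rational weights $\varphi_x\in(0,1]$ for $x\in X$. A tuple of sequences $(\beta_x)_{x\in X}$, where $\beta_x$ extends $x$, defines the weighting that gives $\beta_x$ the weight $\varphi_x$ and vanishes elsewhere. Let $P_u(F)$ be the set of such tuples for which $f_n\le u$ for all $n\ge N$. A weighting is $u$-acceptable if and only if it comes from some $P_u(F)$, and then the height of $F$ can be taken arbitrarily large.

For $n\ge N$, each string in $S_n$ contributes either $2$ or $2-2\varphi_x$ to $f_n$. So $f_n$ is non-negative and can only grow during the enumeration of $S_n$. Hence $P_u(F)$ is \emph{effectively closed}: given $k,u,F$, we can enumerate basic open sets whose union is its complement. By compactness, emptiness of an effectively closed set is an enumerable property, and so $0'$ decides it.

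Fix a power of two $\theta\le w$, possibly fractional. Let $u$ be the least multiple of $\theta$ for which a $u$-acceptable weighting exists. Then $0\le u\le2w$, as the zero weighting is $2w$-acceptable. From now on, \emph{acceptable} means $u$-acceptable.

\begin{lemma}\label{l-convex}
An acceptable weighting remains acceptable if the weight of a path is raised to $1$. Any two acceptable weightings $\varphi,\psi$ satisfy
$$
\sum_\beta(\varphi(\beta)-\psi(\beta))^2<4\theta .
$$
\end{lemma}

\begin{lemma}[on small diameter]\label{l-diam}
Let $P$ be an effectively closed set of $r$-tuples of sequences, any two of which differ in at most $\Delta$ coordinates. From $r$, $\Delta$ and a program defining $P$ one can compute a number $t$ such that every tuple in $P$ has at most $2\Delta$ coordinates $\beta_j$ with $M(\beta_j)>t$.
\end{lemma}

Let us derive the theorem from the lemmas, and prove them afterwards. Fix a computable $\alpha$ and let $k=\MM(\alpha)$.

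\emph{Proof of (i).} Take $\theta=1/4$. By Lemma~\ref{l-convex}, the path $\alpha$ has positive weight in every acceptable weighting, since otherwise raising its weight would give a sum of squares equal to $1$. Write the integer $4u$ with exactly $k+5$ bits. From this string $0'$ finds $k$, $u$ and a frame $F$ with $P_u(F)\ne\emptyset$. For each $x\in X$ consider the following program. On input $n$, it enumerates the strings $y$ of length $n$ such that no tuple in $P_u(F)$ has $\beta_x$ extending $y$. When only one string of length $n$ is left, it prints that string.

The string $x=\alpha_{1:N}$ belongs to $X$, and $\beta_x=\alpha$ in every tuple from $P_u(F)$. So one of our programs is a program for $\alpha$. Their maximal length is an upper bound for $C(\alpha)$ whose $0'$-complexity is at most $k+O(1)$.

\emph{Proof of (ii).} Take a shortest $0'$-program computing $\alpha$ and a shortest $0'$-program printing an upper bound for $C(\alpha)$. Their total length is $s=C^{0'}+\hC$. By Lemma~\ref{l-amal}, from this pair $0'$ finds a program for $\alpha$. There are at most $(s+1)2^{s+1}$ pairs of strings of total length at most $s$. Numbering all pairs in the order of total length and using Lemma~\ref{l-index}, we get
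\begin{equation}\label{e-pair}
\KK\le C^{0'}+\hC+\log(C^{0'}+\hC)+O(1).
\end{equation}
Here $s\le2k+O(1)$ by (i) and Theorem~\ref{t-formula}.

\emph{Proof of (iii).} We use a counting argument familiar from algorithmic statistics~\cite{vs}. By Lemma~\ref{l-index}, for $c=\KK(\alpha)+O(1)$ some $0'$-program $q$ of length less than $c$ prints a program for $\alpha$. Enumerate with oracle $0'$ the halting $0'$-programs of length less than $c$. Let $\Omega<2^c$ be their number, let $j$ of them appear after $q$, and let $2^i\le j+1<2^{i+1}$. The oracle $0''$ finds $q$ from $c$ and $j$, so $C^{0''}\le i+O(\log c)$. On the other hand, $q$ is among the first $2^i\lfloor\Omega/2^i\rfloor$ programs. The maximal length of their outputs bounds $C(\alpha)$, and $0'$ finds it from $c$, $i$ and $\lfloor\Omega/2^i\rfloor$. So $\hC\le c-i+O(\log c)$. Add the two bounds and note that $\log c=O(\log k)$ by (a).

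\emph{Proof of (iv).} Let $i=\hM(\alpha)-\lceil\lambda\log k\rceil$, where $\lambda$ is a large constant. Then $i\le k$ by (i), because $\hM\le\hC$. If $i<0$, then (iv) follows from (ii) and Theorem~\ref{t-formula}. So let $i\ge0$, and take $\theta=2^{-i}w$. Number all frames, and let $F$ be the first one with $P_u(F)\ne\emptyset$. Let $\nu$ be its number.

Project $P_u(F)$ to the coordinates $x$ with $\varphi_x\ge1/2$. The projection is effectively closed by compactness. If two tuples differ in such a coordinate, then it contributes $2\varphi_x^2\ge1/2$ to the sum in Lemma~\ref{l-convex}. So we may apply Lemma~\ref{l-diam} with $\Delta=8\theta$ and obtain a number $t$. Call a sequence $\beta$ \emph{bad} if $M(\beta)>t$. We claim that
\begin{quote}
every acceptable weighting $\psi$ gives weight $1$ to at most $32\theta$ bad sequences.
\end{quote}
Indeed, fix a weighting $\varphi$ coming from $P_u(F)$. By Lemma~\ref{l-diam}, at most $16\theta$ bad sequences have $\varphi(\beta)\ge1/2$. By Lemma~\ref{l-convex}, at most $16\theta$ sequences have $\psi(\beta)=1$ and $\varphi(\beta)<1/2$.

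The oracle $0'$ finds $t$ and $\nu$ from $k$, $i$ and the integer $u/\theta\le2^{i+1}$. Therefore
$$
C^{0'}(\max\{t,\nu\})\le i+O(\log k)<\hM(\alpha)
$$
if $\lambda$ is large enough. By the definition of $\hM$, this gives $M(\alpha)>\max\{t,\nu\}$. In particular, $\alpha$ is bad.

Now take $T\ge C(\alpha)$ with $C^{0'}(T)=\hC(\alpha)$. As $T>\nu$, the number $u$ is the least non-negative multiple $u'$ of $\theta$ such that $P_{u'}(F')\ne\emptyset$ for some frame $F'$ with number at most $T$. Thus from $T,k,i$ the oracle $0'$ finds $u$ and $t$, and also the number $\ell$ and the programs given by Lemma~\ref{l-amal} for the bound $T$.

Call a set $G\subset\{0,1\}^\ell$ \emph{supported} if, for some acceptable weighting, every string in $G$ is a prefix of a bad sequence of weight $1$. This property is $0'$-enumerable. Indeed, it holds if and only if there is a frame $F'$ with $P_u(F')\ne\emptyset$ in which every string from $G$ has an extension of weight $1$ having a prefix $y$ with $C(y|l(y))>t$.

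Start with $G=\emptyset$. Repeatedly search for a string $x\notin G$ such that $G\cup\{x\}$ is supported, and add it to $G$. By the claim, at most $32\theta$ strings are added. One of them is $\alpha_{1:\ell}$. Otherwise take a weighting that supports the final $G$ and raise the weight of $\alpha$ to $1$. It then supports $G\cup\{\alpha_{1:\ell}\}$, so the last search would have succeeded. Thus $0'$ finds a program for $\alpha$ from $T,k,i$ and the position of $\alpha_{1:\ell}$ in this enumeration. By Lemma~\ref{l-index},
$$
\KK\le\hC+(k-i)+O(\log k)=\hC+\MM-\hM+O(\log k).
$$

Only the lemmas are left to prove.

\begin{proof}[Proof of Lemma~\ref{l-index}]
Let a $0'$-program $q$ print a program for $\alpha$. On input $n$, run $q$ with oracle $0'_n$ and apply the result to $n$. This gives $\alpha_{1:n}$ for almost all $n$.

Conversely, let $q(n)=\alpha_{1:n}$ for almost all $n$. With oracle $0'$ find $N$ such that the defined values $q(n)$ for $n\ge N$ have length $n$ and are pairwise comparable. Each of them is comparable with arbitrarily long prefixes of $\alpha$, and so is a prefix of $\alpha$. We obtain a program for $\alpha$: on input $n$, find $n'\ge\max\{n,N\}$ for which $q(n')$ is defined, and print the first $n$ bits of $q(n')$.
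\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-amal}]
For every two programs of length at most $t$, ask $0'$ whether they halt with different outputs on some common input, and if so, find one such input. Let $\ell$ be an upper bound for these inputs. Given $x\in\{0,1\}^\ell$, discard each program that halts on some $n\le\ell$ with an output other than $x_{1:n}$. Let $p_x$ run the remaining programs in parallel and print the first output.

If $x=\alpha_{1:\ell}$ and $p$ is a program for $\alpha$ of length at most $t$, then $p$ remains. A program that contradicts $p$ somewhere does so on an input $n\le\ell$, and is discarded. Hence $p_x$ is a program for $\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-convex}]
For almost all $n$, a path of weight $v$ contributes $v^2-2v$ to $f_n$. This is minimal at $v=1$, which proves the first statement. Further,
$$
f_n\Bigl(\frac{\varphi+\psi}2\Bigr)=\frac{f_n(\varphi)+f_n(\psi)}2-\frac14\sum_\beta(\varphi(\beta)-\psi(\beta))^2 .
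$$
If the sum were at least $4\theta$, then $(\varphi+\psi)/2$ would be $(u-\theta)$-acceptable, contrary to the choice of $u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-diam}]
Given $n$, enumerate the $r$-tuples of $n$-bit strings that are not prefixes of tuples from $P$. Stop as soon as any two of the remaining tuples differ in at most $\Delta$ coordinates. Call the remaining tuples \emph{guesses of length $n$}. The set of all guesses is decidable. Fix $\beta=(\beta_1,\dots,\beta_r)\in P$. For every $n$, the length-$n$ prefixes of its coordinates form a guess. Hence every guess is \emph{wrong} (is not a prefix of $\beta_j$) in at most $\Delta$ coordinates $j$.

A \emph{certificate} for a set $I$ of coordinates is a non-empty finite list of guesses with the following decidable property: for each $j\in I$, no sequence extends the $j$th components of more than half of the entries. By averaging, some entry of a certificate is wrong in at least $|I|/2$ coordinates, and so $|I|\le2\Delta$. Thus it suffices to find a certificate for $J=\{j\mid M(\beta_j)>t\}$. We may assume that $J$ is non-empty.

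Let $\rho$ be $r$ plus the length of the input data of the lemma. Put $t_0=0$, $t_{i+1}=2rt_i+\lambda'\rho$ and $t=t_r$, where $\lambda'$ is a large absolute constant. For each $j\in J$ choose $n_j$ with $C((\beta_j)_{1:n_j}|n_j)>t$. We build certificates $K$ for larger and larger sets $I\subset J$, keeping two conditions:
\begin{enumerate}
\item[(1)] $K$ has at most $2^{|I|}$ entries;
\item[(2)] if $I\ne J$ and $n=\max\{n_j\mid j\in J\setminus I\}$, then for every $j\in J\setminus I$ the $j$th components of all entries of $K$ extend $(\beta_j)_{1:n}$.
\end{enumerate}
For $I=\emptyset$, one sufficiently long correct guess will do.

Suppose that $I\ne J$, and consider the numbers $\kappa_j=C((\beta_j)_{1:n}|n)$ for $j\in J\setminus I$. At least one of them exceeds $t_r$. Hence one of the $r$ intervals $(t_i,t_{i+1}]$, $0\le i<r$, contains none of them. Split $J\setminus I$ into $E=\{j\mid\kappa_j\le t_i\}$ and the non-empty set $H=\{j\mid\kappa_j>t_{i+1}\}$.

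Search for a certificate $K'$ for $I$ that has as many entries as $K$, all of length at least $n$, and whose $j$th components extend $(\beta_j)_{1:n}$ for all $j\in E$. The search succeeds, as $K$ itself qualifies. To run it given $n$, we need the input data, the sets $I$ and $E$, the size of $K$, and at most $r$ descriptions of length at most $t_i$. Another $O(r)$ bits specify an entry and a coordinate. So the length-$n$ prefix of any component in $K'$ has complexity at most $2rt_i+O(\rho)\le t_{i+1}$ given $n$.

Consequently, for $j\in H$ no entry of $K'$ extends $(\beta_j)_{1:n}$ in coordinate $j$, whereas all entries of $K$ do. No sequence can then extend the $j$th components of entries from both lists. So the concatenation of $K$ and $K'$ is a certificate for $H$. It is a certificate for $I$ too, because both halves are. Conditions (1) and (2) hold for $I\cup H$, since the remaining coordinates are those in $E$ and $n$ does not increase. After at most $r$ steps we reach $I=J$.
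\end{proof}

This completes the proof of Theorem~\ref{t-ineq}.
\end{proof}

Next we show that the list \eqref{e-all} is complete. For this purpose it is enough to take $m=e=b$ in the following theorem. The two extra parameters control $M$ and $C$ on the ordinary scale.

\begin{theorem}\label{t-all}
Let natural numbers $z,a,b,c,\mu,d$ satisfy
$$
a\le b\le c,\qquad d\le b,\qquad z\le c-d\le\min\{a,\ b-\mu\},
$$
and let $b\le m\le e$. Then there is a computable sequence for which, up to terms $O(\log e)$,
$$
C^{0''}=z,\quad C^{0'}=a,\quad\MM=b,\quad\KK=c,\quad\hM=\mu,\quad\hC=d.
$$
With the same precision, it has $M=m$ if $\mu=0$, and $C=e$ if $d=0$.
\end{theorem}

\begin{proof}
For a $0'$-program $Q$ without input, let $Q[s]$ be the record of its computation with oracle $0'_s$, cut off after $s$ steps. The sequence $Q[0],Q[1],\dots$ is eventually constant if and only if $Q$ halts with oracle $0'$, and then its limit is the true computation.

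The main ingredient is a way to make many sequences hard at the cost of few changes.

\begin{lemma}\label{l-hard}
Given $r$ and a list of $h$ programs with oracle $0'$, one can compute sequences $\gamma_j^s$, for $j\in\{0,1\}^r$ and $s=0,1,\dots$, such that $\gamma_j^s$ begins with $j$ and the following holds.
\begin{enumerate}
\item[(1)] For every $n$, there are at most $h$ pairs $(j,s)$ with $s\ge n$ such that $\gamma_j^s$ and $\gamma_j^{s+1}$ differ in the first $n$ bits. In particular, the limits $\gamma_j=\lim_s\gamma_j^s$ exist and are uniformly $0'$-computable.
\item[(2)] If a program in the list prints $t$, then $C(\gamma_j)>t$ for all $j$.
\item[(3)] Knowing which programs in the list halt, with oracle $0'$ one can find programs for all $\gamma_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\gamma_j^0=j000\dots$. Each program $Q$ in the list has a marker. Initially the markers occupy distinct positions greater than $r$. To \emph{move} a marker at stage $s$ means to put it on a position greater than $s$ and than all positions used before. Stage $s$ turns $\gamma_j^s$ into $\gamma_j^{s+1}$. It treats each $Q$ once, as follows, where $i$ is the position of its marker.

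If $Q[s+1]\ne Q[s]$, we move the marker. Otherwise we check whether $Q[s]$ has halted, with some result $t$, and whether there is an undefeated pair $(p,j)$ such that $l(p)\le t$ and $p(i)$ halts within $s$ steps. If so, we take the first such pair and set bit $i$ of the $j$th sequence so that its length-$i$ prefix and $p(i)$ do not end with the same bit. Then we declare $(p,j)$ \emph{defeated} and move the marker. Positions are never reused, so if $(p,j)$ is defeated, then $p$ is not a program for $\gamma_j$.

After causing a change at a stage $s\ge n$, a marker leaves the first $n$ positions forever. This gives (1).

If $Q$ prints $t$, then its marker moves finitely often, since $Q[s]$ stabilizes and only finitely many pairs have $l(p)\le t$. Suppose that $p$ is a program for $\gamma_j$ with $l(p)\le t$. Then $(p,j)$ is never defeated and $p$ halts on the final position of the marker. So the marker would move again. This contradiction gives (2).

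If $Q$ does not halt, then its marker moves infinitely often. For each halting $Q$, the oracle $0'$ finds the final position of the marker. The bits at these positions are $0$. To compute any other bit $i$, run the construction to a stage after $i$ at which no marker is at position $i$. The bit cannot change later. This gives (3).
\end{proof}

Below, $\approx$, $\lesssim$ and $\gtrsim$ hide terms $O(\log e)$. All eight parameters are at most $2e$, so we may assume that every algorithm knows them. We use the symmetry of information, $C(x,y)=C(x)+C(y|x)+O(\log C(x,y))$, with and without an oracle~\cite{suv}. Put
$$
d_1=a+d-c,\qquad d_2=b-a,\qquad d_3=c-b.
$$
These numbers are non-negative, their sum is $d$, and $\mu\le d_1+d_2$.

\emph{The strings.} Let $\Omega$ be the number of halting $0'$-programs of length less than $d$, written with $d$ bits. Split it as $\Omega=\omega_1\omega_2\omega_3$, where $l(\omega_i)=d_i$. From $\Omega$ the oracle $0'$ finds a string of $0'$-complexity at least $d$, so $C^{0'}(\Omega)\approx d$. For a $d$-bit number $v$, let $Q_v$ be the $0'$-program that prints the least time $t_v$ within which at least $v$ of these programs halt (so $t_0=0$). It halts if and only if $v\le\Omega$. Counting the programs that halt within a given time, we see that
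\begin{itemize}
\item[$(*)$] if $v\le\Omega$ has the same first $i$ bits as $\Omega$, then $0'$ finds these bits from $i$ and any upper bound for $t_v$.
\end{itemize}

Choose $y_1$ of length $z$ with $C^{0''}(y_1)\ge z$. Let $y_2$ be the first string of length $c-d-z$ with $C^{0'}(y_2|\Omega,y_1)\ge c-d-z$, and let $y=y_1y_2$. The oracle $0''$ finds $\Omega$, and finds $y_2$ from $y_1$. Hence $C^{0''}(y)\approx z$ and $C^{0'}(y_1|\Omega)\approx z$. By the symmetry of information, $C^{0'}(\Omega y)\approx c=l(\Omega y)$. Therefore a string obtained from $\Omega y$ by deleting a segment also has $0'$-complexity $\approx$ its length.

Let $x_t$ be the first string of length $t$ with $C(x_t|t)\ge t$. Let $\tau$ be the maximal running time on input $m-a$ of the programs of length less than $e-a$ that halt on this input without oracle ($\tau=0$ if there are none). Then $C(\tau)\approx e-a$: the slowest program describes $\tau$, and $\tau$ yields a string of complexity $\gtrsim e-a$. Both $\tau$ and $x_{m-a}$ can be found with oracle $0'$, and also without it from any $n\ge\tau$.

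\emph{The sequence.} We combine three sequences.
\begin{itemize}
\item Apply Lemma~\ref{l-hard} to $r=d_3$ and the list of all $Q_{\omega_1v}$ with $l(v)=d_2+d_3$. Let $\gamma$ be the sequence $\gamma_j$ whose index $j$ consists of the last $d_3$ bits of $y$. Then $C(\gamma)>t_\Omega$.
\item Fix a computable injective pairing with $\langle v,s\rangle>s$. For each $v$ of length $d_2$ such that $Q=Q_{\omega_1v0\dots0}$ halts, let $\eta$ have a $1$ at position $\langle v,s\rangle$, where $s$ is the first stage from which $Q[\cdot]$ is constant. The other bits of $\eta$ are $0$. Thus $\eta$ has exactly $\omega_2+1$ ones.
\item Let $\zeta$ consist of blocks of lengths $1,2,3,\dots$. The block of length $t$ is $x_t$ if $t=t_{v0\dots0}$ for some $v$ of length $\mu$, and is $0^t$ otherwise.
\end{itemize}
With oracle $0'$ we can compute the bits of $\gamma$ and $\eta$ from $\omega_1y$, and the bits of $\zeta$ from the parameters alone. With the same oracle we can find programs for $\gamma$ and $\eta$ from $\Omega y$, and a program for $\zeta$ from the first $\mu$ bits of $\Omega$. Denoting interleaving by $\oplus$, let
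$$
\alpha=\omega_1\,y\,x_{m-a}\,0^\tau1\,(\gamma\oplus\eta\oplus\zeta).
$$
Note that $l(\omega_1y)=a$. We evaluate the complexities of $\alpha$ in turn.

\emph{$C^{0''}$ and $C^{0'}$.} With oracle $0''$, the sequence $\alpha$ and the string $y$ are computable from each other. With oracle $0'$, the same holds for $\alpha$ and $\omega_1y$. So $C^{0''}(\alpha)\approx z$ and $C^{0'}(\alpha)\approx a$.

\emph{$\KK$ and $\hC$.} From $\Omega y$ the oracle $0'$ finds a program for $\alpha$. From $\Omega$ alone it finds an upper bound for $C(\alpha)$, by trying all strings of length $c-d$ in place of $y$. Conversely, from an upper bound for $C(\alpha)$ it finds one for $C(\gamma)$, and then $\Omega$ by $(*)$. So from a program for $\alpha$ it finds $\Omega y$. Hence $\hC(\alpha)\approx d$, and $\KK(\alpha)\approx c$ by Lemma~\ref{l-index}.

\emph{$\MM$.} Let $n>m+\tau$. Define $\eta^s$ like $\eta$, but for all $v$ and with constancy checked only up to stage $s$. Then $\eta^s$ converges to $\eta$, and its first $n$ bits change at most $2^{d_2}$ times for $s\ge n$, once for each $v$. By Lemma~\ref{l-hard}(1), the set of pairs
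$$
\bigl((\gamma_j^s)_{1:n},\ (\eta^s)_{1:n}\bigr),\qquad j\in\{0,1\}^{d_3},\quad s\ge n,
$$
has at most $2^{d_3}+2^{d_2+d_3}+2^{d_3}2^{d_2}$ elements. It is enumerable given $n$ and $\omega_1$, and contains $(\gamma_{1:n},\eta_{1:n})$. Let $D_n$ consist of $\omega_1$, the first $b-d$ bits of $y$, and the number of this pair in the enumeration. Its length is $d_1+(b-d)+d_2+d_3+O(1)=b+O(1)$. The remaining bits of $y$ form a prefix of $\gamma_{1:n}$. So $\alpha_{1:n}$ is computable from $n$, $D_n$ and $\zeta_{1:n}$.

For large $n$, counting the ones in $\eta_{1:n}$ gives $\omega_2$, and hence the first $\mu$ bits of $\Omega$. From them we find a program for $\zeta$, using $0'_n$ in place of $0'$, which again is correct for large $n$. Thus $\MM(\alpha)\lesssim b$. Conversely, for large $n$ the string $\alpha_{1:n}$ yields $\omega_1\omega_2y$. By \eqref{e-fin}, $\MM(\alpha)\gtrsim C^{0'}(\omega_1\omega_2y)\approx a+d_2=b$.

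\emph{$\hM$.} A prefix of length $n\le m+\tau$ is determined by $n$ and $\alpha_{1:m}$. For longer prefixes we use $D_n$ and a program for $\zeta$. Hence
\begin{equation}\label{e-M}
M(\alpha)\le m+O(\log e+C(\zeta)).
\end{equation}
So $0'$ finds an upper bound for $M(\alpha)$ from the string $v$ of the first $\mu$ bits of $\Omega$. Conversely, for $t=t_{v0\dots0}$ the string $x_t$ can be read from a prefix of $\alpha$ whose length is computable from $t$ and $m+\tau$. Therefore $t\le C(x_t|t)\le M(\alpha)+O(\log(m+\tau))$. By $(*)$, the oracle $0'$ finds $v$ from any upper bound for $M(\alpha)$. Hence $\hM(\alpha)\approx\mu$.

\emph{$M$ and $C$.} As $0'$ finds $x_{m-a}$ and $\tau$, the complexity of $\omega_1y$ given either of them is $\approx a$. By the symmetry of information, $C(\omega_1y,x_{m-a})\approx m$ and $C(\omega_1y,\tau)\approx e$. Thus $M(\alpha)\gtrsim m$ and $C(\alpha)\gtrsim e$. If $\mu=0$, then $\zeta=000\dots$, and \eqref{e-M} gives $M(\alpha)\lesssim m$. If $d=0$, then $\mu=d_1=d_2=d_3=0$, and $\gamma\oplus\eta\oplus\zeta$ is a fixed computable sequence. So $C(\alpha)\lesssim C(y,\tau)\approx e$.
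\end{proof}

\begin{remark}
The theorem also settles the question on the ordinary scale. Taking $\mu=0$ and $d=c-a$, we see that with precision $O(\log M)$ the possible values of the five complexities other than $C$ are described by
$$
C^{0''}\le C^{0'}\le\MM\le\KK\le C^{0'}+\MM,\qquad\MM\le M.
$$
Further, $\hC=O(\log C)$. By Theorem~\ref{t-ineq}(ii) and the case $d=0$, with precision $O(\log C)$ the possible values of all six are described by
$$
C^{0''}\le C^{0'}=\MM=\KK\le M\le C.
$$
\end{remark}

Are the logarithmic terms needed? The next theorem shows that they cannot all be removed, even from the relations between the original complexities.

\begin{theorem}\label{t-three}
All computable sequences satisfy
$$
\KK\le C^{0'}+\MM+\log\MM+O(1),
$$
and infinitely many of them satisfy $\KK\ge C^{0'}+\MM+\log\MM-O(1)$.
\end{theorem}

\begin{proof}
The upper bound follows from \eqref{e-pair}, as both $C^{0'}$ and $\hC$ are at most $\MM+O(1)$.

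For the lower bound, let $N$ be a power of two and $c=6N+\log_2N$. Let $\Omega<N2^{6N}$ be the number of halting $0'$-programs of length less than $c$. Let $R_i$ be the $0'$-program that waits for the first $i$ of them to halt and prints the maximal length of their outputs ($0$ if $i=0$). Put $a=2N+\lfloor\Omega/2^{6N}\rfloor$ and $b=6N-a$. Then $2N\le a<3N<b\le4N$, so each of $a,b$ determines $N$ and the other one. Apply Lemma~\ref{l-hard} to $r=a$ and the list of all $R_i$ with
$$
i=(a-2N)2^{6N}+v2^a,\qquad 0\le v<2^b.
$$

The string $j$ determines the whole construction, so $C^{0'}(\gamma_j)\le a+O(1)$. By Lemma~\ref{l-hard}(1), for every $n$ there are at most $2^a+2^b\le2^{b+1}$ strings $(\gamma_j^s)_{1:n}$ with $s\ge n$. The number of a string in their enumeration, written with $b+1$ bits, also determines $b$. So $\MM(\gamma_j)\le b+O(1)$.

The list contains some $R_i$ with $\Omega-2^a<i\le\Omega$. By Lemma~\ref{l-hard}(2), none of the first $i$ halting programs prints a program for any $\gamma_j$. Fewer than $2^a$ programs halt later, while there are $2^a$ distinct sequences $\gamma_j$. By Lemma~\ref{l-index}, one of these sequences has
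$$
\KK(\gamma_j)\ge c-O(1)\ge a+b+\log b-O(1).
$$
As $N$ is arbitrarily large, we obtain infinitely many sequences.
\end{proof}

Our last theorem justifies the table in the introduction.

\begin{theorem}\label{t-table}
Let $f(n)$ be the entry in row $X$ and column $Y$ of the table. For all large $n$, the maximum of $Y(\alpha)$ over computable $\alpha$ with $X(\alpha)\le n$ lies between $f(n-O(1))$ and $f(n+O(1))$.
\end{theorem}

\begin{proof}
The entries $2n$ are statement (a). For the entries $n$, the upper bounds are the obvious inequalities and (c). For the lower bounds, note that one of the $2^n$ sequences $x000\dots$ with $l(x)=n$ has $C^{0''}\ge n$, while all of them have $C\le n+O(1)$.

\emph{Upper bounds for the other entries.} It suffices to bound $C$. The bound $B_1$ is Theorem~\ref{t-ineq}(i). Now let a program $q$ with oracle $0^{(i)}$, where $i=1$ or $2$, compute a computable sequence $\alpha$. The oracle $0^{(i)}$ decides whether $p(n)=\alpha_{1:n}$, so $0^{(i+1)}$ decides whether $p$ is a program for $\alpha$. Hence $0^{(i+1)}$ finds $C(\alpha)$ from $q$, and $C(\alpha)\le B_{i+1}(l(q)+O(1))$.

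\emph{Lower bounds for the other entries.} By the entries $n$, it suffices to treat the four pairs $(X,Y)=(\KK,M)$, $(M,C)$, $(C^{0'},\MM)$ and $(C^{0''},C^{0'})$.

For $(\KK,M)$, let $t=B_1(n)$ and $\alpha=x_t000\dots$, with $x_t$ as in the proof of Theorem~\ref{t-all}. Then $M(\alpha)\ge t$, and $\KK(\alpha)\le n+O(1)$ by Lemma~\ref{l-index}.

For the remaining three pairs take $i=0,1,2$, respectively. Let $Q$ be a program of length at most $n+O(1)$ with oracle $0^{(i+1)}$ that computes $B_{i+1}(n)$, counts up to it and halts. Define $Q[s]$ as before, now using a $0^{(i)}$-computable enumeration of $0^{(i+1)}$. Let $\tau$ be the first stage from which $Q[\cdot]$ is constant. Then $\tau\ge B_{i+1}(n)$. For each constant $\lambda$, the function $t\mapsto B_i(t+\lambda)+1$ is $0^{(i+1)}$-computable. Its value at $t=B_{i+1}(n-O(1))$, for a suitable constant, is therefore at most $B_{i+1}(n)\le\tau$. This means that
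\begin{equation}\label{e-tau}
C^{0^{(i)}}(\tau)>B_{i+1}(n-O(1))+\lambda.
\end{equation}

For $i=0$, let $\alpha=0^\tau1000\dots$. Its prefixes of length at most $\tau$ consist of zeros, and from any greater length and $Q$ we can compute $\tau$. So $M(\alpha)\le n+O(1)$, while $C(\alpha)\ge C(\tau)-O(1)$.

For $i=1,2$, let bit $s$ of $\alpha$ be $1$ if and only if $Q[s]\ne Q[s-1]$. Then $C^{0^{(i)}}(\alpha)\le n+O(1)$. The last $1$ is at position $\tau$, so $\alpha$ is computable. If $i=1$, then $\MM(\alpha)\ge C^{0'}(\tau)-O(1)$ by \eqref{e-fin}, since every long prefix of $\alpha$ reveals $\tau$. If $i=2$, then $C^{0'}(\alpha)\ge C^{0''}(\tau)-O(1)$, since $0''$ finds the last $1$ from any $0'$-program computing $\alpha$.

In all three cases \eqref{e-tau} gives the required bound.
\end{proof}

\end{document}
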